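# A short elementary proof of almost linear distance for quantum LDPC codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panteleev and Kalachev proved that there are quantum LDPC codes of length $N$, dimension $\Theta(\log N)$ and distance $\Theta(N/\log N)$. We give a short, self-contained proof. Their Tanner code on an expanding cyclic lift is replaced by the sum of a block-diagonal sparse matrix and one permutation matrix, whose expansion follows from a direct count. The proof uses no spectral theorem on graph lifts, no Tanner codes and no inner codes. The only result quoted is McDiarmid's inequality. All checks have weight at most 12.

## 1. Introduction

Vectors and matrices are over $\mathbb F_2$. We identify a vector with its support and write $|y|$ for its weight. A *CSS code* of length $N$ is a pair of matrices $H_X,H_Z$ with $N$ columns and $H_XH_Z^T=0$. Their rows are the *checks*. The dimension is $K=N-\operatorname{rk}H_X-\operatorname{rk}H_Z$. The distance is $d=\min(d_X,d_Z)$, where

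$$d_Z=\min\{|c|:c\in\ker H_X\setminus\operatorname{im}H_Z^T\},\qquad d_X=\min\{|c|:c\in\ker H_Z\setminus\operatorname{im}H_X^T\}.$$

A family of codes is *LDPC* if all row and column weights are bounded by a constant.

**Theorem 1** (Panteleev–Kalachev [1, Theorem 1]). *There is a family of quantum LDPC codes of length $N\to\infty$, dimension $\Theta(\log N)$ and distance $\Theta(N/\log N)$.*

We prove the following quantitative form. Throughout, $\alpha=10^{-12}$ and $C=10^6/\alpha^2$. These constants are not optimized.

**Theorem 2.** *Let $\ell\ge2$, and let $n\ge C\ln\ell$ be a multiple of 15. There is a CSS code with*

$$N=2n\ell,\qquad 2n/15\le K\le 2n,\qquad \ell/41\le d\le\ell,$$

*in which every check involves at most 12 qubits and every qubit is in at most 12 checks.*

Taking the smallest admissible $n$ gives $n=\Theta(\log N)$ and $\ell=\Theta(N/\log N)$, so Theorem 2 implies Theorem 1.

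### Previous proofs

Theorem 1 improved on the distance $N^{3/5}/\operatorname{polylog}N$ of Hastings, Haah and O'Donnell [2]. The proof in [1] has four stages.

1. Take a near-Ramanujan graph and an exponentially large random cyclic lift of it. The lift is a spectral expander by a theorem of Agarwal, Chandrasekaran, Kolla and Madan [3].
2. Choose an inner code such that both it and its dual have large distance.
3. Form the Tanner code. Use the expander mixing lemma to prove that its check matrix expands, and separately that the transpose expands.
4. Take the lifted product with a repetition code, classify the logical operators into two types, and bound each type by its own argument.

The simplest previous route I know combines stages 2–4 with the work of Jeronimo, Mittal, O'Donnell, Paredes and Tulsiani [4]. They shortened and derandomized stage 1, using the Bilu–Linial converse of the expander mixing lemma [5]. The treatments in [6, 7] also use Tanner codes on expanders with cyclic symmetry.

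Codes with linear dimension and distance are now known, and they need stronger ingredients. The constructions in [8, 9, 10] use expanding nonabelian Cayley graphs and product-expanding pairs of inner codes. The construction in [11] uses two-sided lossless expanders with a free group action, which [12] builds from Ramanujan cubical complexes. A recent preprint [13] also obtains local testability.

### What is new

The asymptotic parameters are those of [1]. The contribution is a simpler construction and proof.

* Stages 1–3 are replaced by a matrix $A=\hat B+D$. Here $\hat B$ consists of $\ell$ copies of an ordinary random sparse matrix, and $D$ is a permutation matrix. This matrix and the counting inequality in Lemma 5 are the main new step.
* The transpose of $A$ is a reflected copy of $A$, so only one expansion estimate is needed.
* The distance argument is one induction, with no classification of logical operators.

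Several ideas are borrowed. The form (2) of the check matrices comes from [14, 1]. The partial sums and the averaging over shifts in Section 4 come from [1]. Lemma 3 is the standard union bound for expansion of a random graph, as in [15]. Lemma 4 adapts the abelian case of the Alon–Roichman argument [16]. The split into heavy and light layers is inspired by zig-zag products [17, 18].

We quote one textbook result.

**McDiarmid's inequality** [19]. *Let $f$ be a real function of $n$ independent random variables. Suppose that changing any one variable changes $f$ by at most $c$. Then $\Pr[f\ge\mathbb Ef+\lambda]\le\exp(-2\lambda^2/(nc^2))$ for all $\lambda>0$.*

Sections 2–4 prove Theorem 2. The appendix derives the second theorem of [1], which trades distance for dimension.

## 2. Two random choices

We first choose a sparse matrix on $[n]=\{1,\dots,n\}$. No group action is involved here.

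**Lemma 3.** *For every $n=15m$ there is a symmetric $n\times n$ matrix $B$, with at most 9 ones in each column, such that $\dim\ker(B+I)\ge m$ and*

$$|Bz|\ge4|z|\quad\text{whenever }|z|\le\alpha n .$$

*Proof.* Take $8m$ left vertices with 7 half-edges each and $7m$ right vertices with 8 half-edges each. Match the left half-edges to the right half-edges uniformly at random. Let $M$ be the adjacency matrix mod 2 of the resulting multigraph, and put $B=M+I$. The two off-diagonal blocks of $M$ each have rank at most $7m$, so $\dim\ker M\ge m$.

Fix a set $S$ of $k$ vertices, with $1\le k\le\alpha n$. Reveal the partners of the half-edges of $S$ in a fixed order, skipping those already matched. This takes at most $8k$ steps. Call a step *bad* if it reaches a vertex of $S$ or a vertex reached before. There are at most $9k$ such vertices, and they carry at most $72k$ half-edges. The partner is uniform among at least $56m-8k\ge3n$ half-edges. So, given the past, each step is bad with probability at most $24k/n$.

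The probability that some $S$ has at least $3|S|/2$ bad steps is therefore at most

$$\sum_{1\le k\le\alpha n}\Big(\frac{en}{k}\Big)^k\,2^{8k}\Big(\frac{24k}{n}\Big)^{3k/2}\le\sum_{k\ge1}\big(10^5\sqrt\alpha\big)^k=\frac19 .$$

Fix a matching for which this does not happen.

A bad step spoils at most two half-edges of $S$. These are either the two ends of an edge inside $S$, or the current half-edge and the one that first reached the same vertex. At least $7k-3k=4k$ half-edges are unspoiled. Each leads to a vertex outside $S$ that is joined to $S$ by exactly one edge, and $B\mathbf 1_S$ equals 1 at every such vertex. ∎

Fix $\ell,n$ as in Theorem 2 and $B$ as in Lemma 3. Let $\Gamma_k$ be the support of column $k$ of $B$. Given *shifts* $s_1,\dots,s_n\in\mathbb Z_\ell$, form a list $\mathcal L$, with repetitions, consisting of

* $s_i$, for each $i\in[n]$;
* $s_i-s_j$, for each $k\in[n]$ and each ordered pair of distinct $i,j\in\Gamma_k$.

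For $T\subseteq\mathbb Z_\ell$ put

$$q(T)=\sum_{\sigma\in\mathcal L}|T\cap(T+\sigma)| .$$

**Lemma 4.** *The shifts can be chosen so that $q(T)\le\alpha n|T|/2$ whenever $|T|\le\ell/(\alpha n)$.*

*Proof.* The list has at most $n+9\cdot8\,n=73n$ entries. Each variable $s_i$ occurs in at most $1+9\cdot16=145$ of them. Choose the shifts independently and uniformly, and for $\xi\in\mathbb Z_\ell$ put

$$f_\xi=\sum_{\sigma\in\mathcal L}\cos(2\pi\xi\sigma/\ell).$$

Each entry $\sigma$ is uniform in $\mathbb Z_\ell$, so $\mathbb Ef_\xi=0$ for $\xi\neq0$. For such $\xi$, McDiarmid's inequality with $c=290$ gives

$$\Pr[f_\xi\ge\alpha n/4]\le\exp(-\alpha^2n/10^6)\le1/\ell .$$

We can therefore fix shifts with $f_\xi\le\alpha n/4$ for all $\ell-1$ nonzero $\xi$.

Let $\widehat T(\xi)=\sum_{t\in T}e^{2\pi\mathrm i\xi t/\ell}$. Orthogonality of characters gives $|T\cap(T+\sigma)|=\frac1\ell\sum_\xi|\widehat T(\xi)|^2\cos(2\pi\xi\sigma/\ell)$, and in particular $\frac1\ell\sum_\xi|\widehat T(\xi)|^2=|T|$. Summing over $\mathcal L$ and separating the term $\xi=0$, we get

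$$q(T)=\frac1\ell\sum_\xi|\widehat T(\xi)|^2f_\xi\le\frac{73n|T|^2}{\ell}+\frac{\alpha n}4|T|\le\Big(\frac{73}\alpha+\frac{\alpha n}4\Big)|T| .$$

Finally, $73/\alpha\le\alpha n/4$ because $n\ge C\ln2$. ∎

## 3. The expanding matrix

We now work with vectors indexed by $\mathbb Z_\ell\times[n]$. Call $\{t\}\times[n]$ a *layer* and $\mathbb Z_\ell\times\{i\}$ a *fibre*. Define three linear maps.

* $\hat B$ applies $B$ to each layer.
* $D$ permutes the coordinates by $(t,i)\mapsto(t+s_i,i)$.
* $P$ permutes the coordinates by $(t,i)\mapsto(t+1,i)$.

Put

$$A=\hat B+D .$$

Then $A$ commutes with $P$ and has at most 10 ones in each row and column.

The idea of the next proof is that $\hat B$ expands the sparse layers of a vector. The dense layers are few, and $D$ scatters their contents too widely for $\hat B$ to cancel them efficiently.

**Lemma 5.** *If $|y|\le\ell$, then $|Ay|\ge|y|/2$.*

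*Proof.* Call a layer *heavy* if $y$ has more than $\alpha n$ ones in it. Let $T\subseteq\mathbb Z_\ell$ index the heavy layers. Then $\alpha n|T|\le|y|\le\ell$, so Lemma 4 gives $q(T)\le|y|/2$. It suffices to prove

$$|Ay|\ge|y|-q(T). \tag{1}$$

Let $R=T\times[n]$, and let $W$ be the image of $R$ under $D$. Write $y=a+b$, with $a$ inside $R$ and $b$ outside $R$. Let $r(t,k)$ be the number of points of $W$ in $\{t\}\times\Gamma_k$. Since $(t,i)\in W$ exactly when $t\in T+s_i$, we have

$$q_1:=|R\cap W|=\sum_i|T\cap(T+s_i)|,$$

$$q_2:=\sum_{t,k}r(t,k)\big(r(t,k)-1\big)=\sum_k\ \sum_{\substack{i,j\in\Gamma_k\\ i\ne j}}|(T+s_i)\cap(T+s_j)| .$$

Thus $q_1+q_2=q(T)$.

The support of $\hat Bb$ is covered by the sets $\{t\}\times\Gamma_k$ with $(t,k)\in b$. Every integer $r$ satisfies $2r\le2+r(r-1)$, so

$$2|\hat Bb\cap W|\le\sum_{(t,k)\in b}2r(t,k)\le2|b|+q_2 .$$

Let $z$ be the part of $Da$ outside $R$. Then $z\subseteq W$ and $|z|\ge|a|-q_1$. The vector $\hat Ba$ lies inside $R$, and $\hat Bb$ lies outside $R$. So outside $R$, the vector $Ay$ agrees with $\hat Bb+z+Db$. Also $|\hat Bb|\ge4|b|$, by Lemma 3 applied to each layer. Hence

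$$\begin{aligned}|Ay|&\ge|\hat Bb|+|z|-2|\hat Bb\cap z|-|Db|\\&\ge4|b|+(|a|-q_1)-(2|b|+q_2)-|b|\\&=|y|-q(T).\qquad∎\end{aligned}$$

## 4. Proof of Theorem 2

Define

$$H_X=[\,A\mid I+P\,],\qquad H_Z=[\,(I+P)^T\mid A^T\,]. \tag{2}$$

Then $H_XH_Z^T=A(I+P)+(I+P)A=0$. The length is $2n\ell$. Every check has weight at most $10+2$, and every qubit is in at most $10+2$ checks. Explicitly,

$$\ker H_X=\{(u,v):Au=(I+P)v\},\qquad H_Z^Th=\big((I+P)h,\ Ah\big).$$

**Symmetry.** Let $J$ be the reflection $(t,i)\mapsto(-t,i)$. We have $JPJ=P^T$ and $JDJ=D^T$. Since $B$ is symmetric, it follows that $JAJ=A^T$. So the permutation of qubits $(u,v)\mapsto(Jv,Ju)$ exchanges the rows of $H_X$ with the rows of $H_Z$. Therefore $\operatorname{rk}H_X=\operatorname{rk}H_Z$ and $d_X=d_Z$.

**Dimension.** Call $h$ *constant* if $Ph=h$, that is, if all its layers equal one vector $z\in\mathbb F_2^n$. In that case $Dh=h$, so $Ah$ is constant with layer $(B+I)z$. Hence $\ker H_Z^T\cong\ker(B+I)$, and

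$$K=2(n\ell-\operatorname{rk}H_Z)=2\dim\ker(B+I)\in[2n/15,\,2n].$$

**Upper bound on the distance.** Since $B+I$ is singular, some unit vector $e_i$ is not in its image. Let $v$ be the constant vector with layer $e_i$. Then $(0,v)\in\ker H_X$, and no constant $h$ has $Ah=v$. So $(0,v)\notin\operatorname{im}H_Z^T$, and $d\le|v|=\ell$.

**Lower bound on the distance.** Suppose that $Au=(I+P)v$ and $|u|+|v|<\ell/41$. We find $h$ with $(u,v)=H_Z^Th$. We use twice the fact that *a constant vector of weight less than $\ell$ is zero*.

Put $u_0=0$ and $u_r=u+Pu+\dots+P^{r-1}u$. The sum $Au_r$ telescopes to $v+P^rv$, so $|Au_r|\le2|v|$. We claim that

$$|u_r|\le4|v|\quad\text{for all }r\ge0. \tag{3}$$

This holds for $r=0$. If it holds for $r$, then $|u_{r+1}|\le4|v|+|u|\le\ell$. Lemma 5 now gives $|u_{r+1}|\le2|Au_{r+1}|\le4|v|$, which proves (3).

The vector $u_\ell$ is constant, and its value on each fibre is the parity of $u$ on that fibre. By (3) its weight is less than $\ell$, so it is zero. Thus $u$ has even weight on every fibre, which means that $u=(I+P)h$ for some $h$. Complementing $h$ on a fibre does not change $(I+P)h$. So we may assume that $h$ has $c_i\le\ell/2$ ones on the $i$th fibre, for every $i$.

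Now $u_r=h+P^rh$. Averaging (3) over $r$ gives

$$4|v|\ge\frac1\ell\sum_{r=0}^{\ell-1}|h+P^rh|=\sum_i\frac{2c_i(\ell-c_i)}{\ell}\ge\sum_ic_i=|h| .$$

Finally, $(I+P)(v+Ah)=Au+Au=0$, so $v+Ah$ is constant. Its weight is at most $|v|+10|h|\le41|v|<\ell$, so it is zero. Thus $(u,v)=((I+P)h,Ah)=H_Z^Th$, and $d\ge\ell/41$.

This proves Theorem 2, and hence Theorem 1. ∎

## Appendix. Trading distance for dimension

This appendix is not needed for Theorem 1, and its argument is not new. It shows that the second theorem of [1] also needs no further outside results.

**Corollary 6** ([1, Theorem 2]). *For each $0\le\theta<1$ there is a family of quantum LDPC codes of dimension $\Omega(N^\theta\log N)$ and distance $\Omega(N^{1-\theta/2}/\log N)$.*

*Proof.* We use the product of a quantum code with a classical code [20, 21]. Take a CSS code with parameters $N,K,d_X,d_Z$, and let $H_Z$ have $\rho$ rows, all nonzero. Let $G$ be an $r\times p$ matrix of rank $r<p$ whose kernel has minimum distance $\delta$. On pairs $(U,V)\in\mathbb F_2^{N\times p}\oplus\mathbb F_2^{\rho\times r}$ define

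$$H_X'(U,V)=(H_XU,\ UG^T+H_Z^TV),\qquad H_Z'(U,V)=H_ZU+VG .$$

Then $(H_Z')^TY=(H_Z^TY,\,YG^T)$, so $H_X'(H_Z')^T=0$. We claim that

$$K'=K(p-r),\qquad d_Z'\ge\delta d_Z,\qquad d_X'\ge d_X .$$

Let $(U,V)\in\ker H_X'$. The columns of $U$ lie in $\ker H_X$. Their classes in $\ker H_X/\operatorname{im}H_Z^T\cong\mathbb F_2^K$ form a $K\times p$ matrix $[U]$ whose rows lie in $\ker G$. Every such matrix arises from a sum of pairs $(zc^T,0)$ with $z\in\ker H_X$ and $c\in\ker G$.

Elements of $\operatorname{im}(H_Z')^T$ have $[U]=0$. Conversely, suppose that $[U]=0$, and write $U=H_Z^TY$. Then $V_0=V+YG^T$ satisfies $H_Z^TV_0=0$. Choosing $E$ with $EG^T=I$ gives $(U,V)=(H_Z')^T(Y+V_0E)$. This proves $K'=K(p-r)$. A nonzero $[U]$ has at least $\delta$ nonzero columns, so $d_Z'\ge\delta d_Z$.

Now let $(U,V)\in\ker H_Z'\setminus\operatorname{im}(H_X')^T$. It is orthogonal to $\operatorname{im}(H_Z')^T$ but not to all of $\ker H_X'$. So $z^TUc=1$ for some $z\in\ker H_X$ and $c\in\ker G$. Then $Uc\notin\operatorname{im}H_X^T$, while $H_ZUc=VGc=0$. Hence $|U|\ge|Uc|\ge d_X$, and the claim follows.

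Take $B$ from Lemma 3 with $n=p$, and let $G$ consist of a maximal independent set of rows of $B+I$. Then $G$ has bounded row and column weights, $p-r\ge p/15$ and $\delta>\alpha p$. The product therefore preserves the LDPC property and multiplies the length by $\Theta(p)$.

Start with a code of length $N_0$ from Theorem 1. Apply the product, exchange $X$ and $Z$, and apply it again. The result has length $\Theta(p^2N_0)$, dimension $\Theta(p^2\log N_0)$ and distance $\Omega(pN_0/\log N_0)$. Choosing $p=\Theta\big(N_0^{\theta/(2-2\theta)}\big)$ proves the corollary. ∎
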